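\documentclass[pra,preprint]{revtex4-1}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\br{{\bf r}}
\def\cE{{\cal E}}

\begin{document}

\title{Splitting a two-dimensional Bose-Einstein condensate into arbitrarily many fragments with a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A two-dimensional Bose-Einstein condensate cut by a thin ring barrier of linearly growing strength is studied with the full many-body Schr\"odinger equation, in a generic radial trap. In the limit of weak repulsion we derive the natural occupations in closed form, for every boson number and splitting rate. The formula yields the time-dependent phase diagram, including its condensed regions at slow and fast splitting. We prove that a single linear ramp can bring the fragmentation arbitrarily close to $100\%$ while the ground state is condensed at every barrier strength. For all repulsion strengths outside a countable set we also prove a lower bound on the long-time fragmentation. No truncation to finitely many orbitals is made.
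\end{abstract}

\maketitle

Two-dimensional (2D) Bose-Einstein condensates (BECs) have been available in the laboratory for twenty-five years \cite{Gorlitz}, and flat traps made of a disk and a concentric annulus for more than ten \cite{Corman}. Whether a cloud divided between two such regions remains a single condensate is a question that Gross-Pitaevskii theory cannot answer.

Splitting by a rising barrier has mostly been treated numerically or with two modes, e.g., Refs.~\cite{Menotti,SAC,LodeBruder}. Klaiman {\it et al.} \cite{Klaiman} found, in computations with $100$ bosons and four orbitals, that a ring barrier can fragment a 2D BEC whose ground state is condensed. Only two orbitals became macroscopically occupied, which limits the fragmentation to about $50\%$, and the effect disappeared for both slow and fast ramps. Later computations found fragmentation during tunneling in the same geometry, with signs of further orbitals at strong repulsion \cite{Beinke}, and threefold fragmented ground states in other 2D traps \cite{RoyAlon}. Dynamical fragmentation has been explained analytically within a two-mode model \cite{Sakmann}. Rigorous studies concern fragmented ground states \cite{RS} or states that are fragmented from the outset \cite{DFO,LM}. We know of no proof of the effect of Ref.~\cite{Klaiman} from the many-body Schr\"odinger equation, and of no formula for its size.

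In the present work we give both, for a thin barrier, and show that the effect can be far stronger than observed. At weak repulsion the natural occupations are given by Eqs.~(\ref{P}) and (\ref{rho}) below. The protocol of Ref.~\cite{Klaiman} then reaches about $59\%$ fragmentation in a nearly flat trap. If the same ramp starts from an attractive ring, the fragmentation can be made {\it arbitrarily close to $100\%$}, for every $N\ge2$. Two-fold fragmentation is proved without assuming weak repulsion.

Three ideas are borrowed. The one-body ramp is a variant of the Demkov-Osherov model \cite{DO}; time-dependent $\delta$ barriers in a one-dimensional box were studied in Refs.~\cite{Baek,Sordal}, in the former by Laplace transformation. The loss of coherence is the familiar collapse of the relative phase \cite{Wright,CD,JW}. Time averaging with nondegenerate gaps is standard in the theory of equilibration \cite{Reimann,LPSW}, where nondegeneracy is usually assumed. Here it is proved.

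We consider $N$ bosons in a crater of radius $r_c$ with a hard outer wall. In dimensionless units,
\begin{equation}
\hat H(b)=\sum_{j=1}^N h_b(\br_j)+\lambda\hat W,\qquad
h_b=-\tfrac12\nabla^2+V(r)+b\,\delta(r-R),
\end{equation}
where $\hat W=\sum_{i<j}W(\br_i-\br_j)$, $W(\br)=e^{-r^2/2\sigma^2}$, $\lambda\ge0$ and $0<R<r_c$. The trap $V$ is continuous, and we add a constant so that $V\ge0$. The barrier follows
\[
b(t)=\min(b_0+\beta t,\,B),\qquad \beta>0,\quad B\le\infty ,
\]
and $\Psi(0)$ is the ground state of $\hat H(b_0)$. The protocol of Ref.~\cite{Klaiman} has $b_0=0$. The quadratic forms of $\hat H(b)$ have the common domain $H_0^1$ and are affine in $b$, so there is a unique strong solution $\Psi(t)$ \cite{Kisynski}.

Let $\gamma$ be the reduced one-body density matrix with unit trace. The fragmentation is $F=1-\|\gamma\|$, the sum of all its eigenvalues but the largest. We write $\overline X=\limsup_{T\to\infty}T^{-1}\int_0^TX\,dt$, except that $\overline F$ denotes the lower limit $1-\overline{\|\gamma\|}$.

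At $b=\infty$ the ring is a hard wall, and each mode of $h_\infty$ lives in the disk or in the annulus. We call the modes without angular momentum radial and denote them by $u_k$, with energies $E_1\le E_2\le\dots$. They are chosen real and positive next to the ring. Their pair energies are
\[
U_{kl}=\langle u_ku_l|W|u_ku_l\rangle+(1-\delta_{kl})\langle u_ku_l|W|u_lu_k\rangle\in[0,2].
\]
Two lemmas are needed, and they are proved at the end. The first excludes accidental resonances.

\begin{lemma}\label{generic}
For any $R$ and $\sigma$, the following hold for a dense $G_\delta$ set of $V\in C[0,r_c]$.

(i) At $b=\infty$ and $\lambda=0$, a Fock state of radial modes differs in energy from every other Fock state with the same number $N\ge1$ of bosons.

(ii) $U_{kj}-U_{lj}\ne U_{kj'}-U_{lj'}$ whenever $k\ne l$ and $j\ne j'$.

(iii) Let $\Sigma_n$ be the spectrum of $\hat H(\infty)$ with $n$ bosons in the disk. For every $N$ and all $\lambda$ outside a countable set, the $\Sigma_n$ are pairwise disjoint, and so are the sets of gaps $\Sigma_{n+1}-\Sigma_n$.
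\end{lemma}

From now on $V$ is such a generic trap. It may be chosen arbitrarily close to any given trap, in particular to the flat one. The second lemma says that populations freeze and that the ramp does not drive probability to infinite energy.

\begin{lemma}\label{freeze}
For $b>0$ and $\Lambda\ge1+\lambda N^2$, the resolvent $G_b=[\hat H(b)+\Lambda]^{-1}$ satisfies
\begin{equation}\label{res}
\|\partial_bG_b\|\le C\Lambda^{-1/2}b^{-2},
\end{equation}
with $C$ depending only on $N$ and $R$, and it converges in norm to $G_\infty$. Along the ramp $\langle\hat H\rangle\le C'\max(b,1)$, with $C'$ independent of $\beta$. For $B=\infty$, the weights of $\Psi(t)$ on the eigenspaces of $\hat H(\infty)$ converge, and their limits sum to one.
\end{lemma}

We record what follows from Eq.~(\ref{res}) and the norm convergence alone. Let $\cE$ be an eigenvalue of $\hat H(\infty)$, and let $\Pi_\cE(b)$ project on the eigenvalues of $\hat H(b)$ that converge to it. The contour integral for $\Pi_\cE$ gives, for large $b$,
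\begin{equation}\label{proj}
\|\partial_b\Pi_\cE\|\le C_\cE b^{-2},\qquad \|[\hat H(b)-\cE]\Pi_\cE\|\le C_\cE b^{-1}.
\end{equation}
Since $\Pi_\cE$ commutes with $\hat H$, its expectation changes by at most $C_\cE/b$ once the barrier has reached $b$, whatever the rate. For a simple eigenvalue $\cE(b)$ with real normalized eigenvector $\Phi(b)$, the Schr\"odinger equation likewise gives
\begin{equation}\label{amp}
\Big|\frac{d}{dt}\Big[e^{i\int^t\cE(b(t'))dt'}\langle\Phi,\Psi\rangle\Big]\Big|\le\|\partial_t\Phi\|\le C_\cE\,\dot b/b^2 .
\end{equation}

We start with the {\it non-interacting} problem. For a radial function $\chi$ put $\ell\chi=\sqrt{2\pi R}\,\chi(R)$, and let $(\cdot,\cdot)$ be the integral of a product, without complex conjugation. Let $w_E$ be the regular radial solution of $(-\frac12\nabla^2+V-E)w=0$ off the ring with $w_E(r_c)=0$ and $\ell w_E=1$. Define
\[
f(E)=\frac{w_E'(R+)-w_E'(R-)}{2w_E(R)},\qquad s_k=\frac{\pi R}{2}\,u_k'(R)^2 .
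\]
For $V=0$ these are expressed by Bessel functions; for instance, $s_k=E_k/R$ for the disk modes. Green's formula gives, in the sense of forms,
\begin{equation}\label{green}
(w_E,(h_b-E)\chi)=[b-f(E)]\,\ell\chi,\qquad (u_k,(h_b-E_k)\chi)=-\sqrt{s_k}\,\ell\chi .
\end{equation}
Inserting $\chi=u_k$ and $\chi=w_{E'}$, and using Parseval's identity, we find
\begin{equation}\label{fprime}
(w_E,u_k)=\frac{\sqrt{s_k}}{E_k-E},\quad (w_E,w_{E'})=\frac{f(E)-f(E')}{E-E'},\quad f'(E)=\sum_k\frac{s_k}{(E_k-E)^2}.
\end{equation}
Hence ${\rm Im}f\ge0$ in the upper half plane, and $f$ has the pole $s_k/(E_k-E)$ at $E_k$. The radial levels of $h_b$ solve $f(E)=b$, so they are $e_k(b)=E_k-s_k/b+O(b^{-2})$. The initial state is $\psi(0)=a_0w_e$, where $e=e_1(b_0)<E_1$ and $a_0=f'(e)^{-1/2}$. By the standard Sturm-Liouville asymptotics, $s_k\sim E_k/L$, with $L=R$ in the disk and $L=r_c-R$ in the annulus. Thus $s_k$ lies between two positive multiples of $k^2$.

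\begin{theorem}\label{one}
Let $B=\infty$, $q_k=e^{-2\pi s_k/\beta}$, $Q_k=q_1\cdots q_k$, $Q_0=1$, and
$A(E)=\exp\{\frac i\beta\int_e^E[f(z)-b_0]dz\}$. The final populations $P_k=\lim_{t\to\infty}|(u_k,\psi(t))|^2$ sum to one and equal
\begin{equation}\label{P}
P_k=Q_{k-1}(1-q_k)\,\frac{|I_k|^2}{2\pi},\qquad
I_k=a_0\sqrt\beta\int_{-\infty}^{E_k}\frac{dE}{A(E)(E-e)^2},
\end{equation}
where the paths pass above the singularities. In addition:

(a) If $\beta\to0$ at fixed $b_0$, or $b_0\to-\infty$ at fixed $\beta$, then $P_k-Q_{k-1}(1-q_k)\to0$ uniformly in $k$.

(b) If $\beta\to\infty$ at fixed $b_0$, then $P_k\to a_0^2s_k/(E_k-e)^2=(u_k,\psi(0))^2$.
\end{theorem}

\begin{proof}
The sum rule is Lemma~\ref{freeze} with $N=1$. The same lemma shows that $a(t)=\ell\psi(t)$ is bounded, because $b|a|^2\le\langle h_b\rangle$ for $b>0$. For ${\rm Im}E>0$ let $\hat a(E)=\int_0^\infty e^{iEt}a\,dt$. By Eq.~(\ref{green}),
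\[
(i\partial_t-E)(w_E,\psi)=[b_0+\beta t-f(E)]\,a .
\]
Multiply by $e^{iEt}$, integrate over $t$, and use Eq.~(\ref{fprime}) for $(w_E,\psi(0))$. In terms of $y=\hat a-ia_0/(E-e)$ the result is
\[
y'=\frac i\beta(f-b_0)\,y+\frac{ia_0}{(E-e)^2}.
\]
Along horizontal lines $|A|$ does not increase to the right, since ${\rm Im}f\ge0$. So $1/A$ is bounded far to the left in any strip $0\le{\rm Im}E\le\eta$. Also $y\to0$ as ${\rm Re}E\to-\infty$, by the Riemann-Lebesgue lemma. Therefore
\begin{equation}\label{y}
y(E)=ia_0A(E)\int_{-\infty}^E\frac{dz}{A(z)(z-e)^2},
\end{equation}
and the path may be lowered to the real axis.

Put $\kappa=s_k/\beta$. Near $E_k$, the function $A$ is $(E-E_k)^{-i\kappa}$ times a nonvanishing analytic function. Hence $|A|^2$, which is constant between poles on the real axis, drops from $Q_{k-1}$ to $Q_k$ at $E_k$. On vertical approach to $E_k$ it tends to $Q_{k-1}e^{-\pi\kappa}$.

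The amplitude $\psi_k=(u_k,\psi)$ obeys $i\dot\psi_k=E_k\psi_k-\sqrt{s_k}\,a$, with $\psi_k(0)=a_0\sqrt{s_k}/(E_k-e)$. Its transform thus satisfies $(E-E_k)\hat\psi_k=-\sqrt{s_k}\,y+O(E-E_k)$. By Eq.~(\ref{y}),
\[
\lim_{\eta\downarrow0}|\eta\,\hat\psi_k(E_k+i\eta)|^2=\kappa\,|I_k|^2Q_{k-1}e^{-\pi\kappa}.
\]
On the other hand, Eq.~(\ref{amp}) and the expansion of $e_k(b)$ give $\psi_k(t)=[c_k+o(1)]\,t^{i\kappa}e^{-iE_kt}$ with $|c_k|^2=P_k$. The same limit therefore equals $P_k|\Gamma(1+i\kappa)|^2=P_k\,\pi\kappa/\sinh\pi\kappa$. Equating the two gives Eq.~(\ref{P}).

For (a) put $d=a_0\sqrt\beta/(E_1-e)$. Clearly $d\to0$ as $\beta\to0$. As $b_0\to-\infty$ we have $e\to-\infty$, and $\beta/d^2=\sum_ks_k(E_1-e)^2/(E_k-e)^2$ diverges, so again $d\to0$. Substitute $E=e+a_0\sqrt\beta\,x$. For $|x|\le X$, Eq.~(\ref{fprime}) gives $f'(E)/f'(e)=1+O(Xd)$, so $1/A\to e^{-ix^2/2}$. The rest of the path contributes at most $2Q_{k-1}^{-1/2}/X$ to $I_k$. An integration by parts shows that $|\int e^{-ix^2/2}x^{-2}dx|^2=2\pi$ on the indented real line. Letting $d\to0$ and then $X\to\infty$ proves (a). For (b), use $A\to1$, $\beta(1-q_k)\to2\pi s_k$, and dominated convergence.
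\end{proof}

The limit in (a) is the Demkov-Osherov product. Since $s_k$ is of order $k^2$, for $\beta\ge1$ it obeys
\begin{equation}\label{pmax}
Q_{k-1}(1-q_k)\le\frac{Ck^2}{\beta}\,e^{-c(k-1)^3/\beta}\le C'\beta^{-1/3}.
\end{equation}
So $P_{\max}=\max_kP_k$ can be made as small as we wish, by choosing first $\beta$ large and then $b_0$ very negative. Without interaction this spreading produces no fragmentation, because all bosons share the orbital $\psi(t)$.

We next include the repulsion and look first at the ground state. Let $\Delta$ be the infimum over $b\ge b_0$ of the gap above the ground state of $h_b$. That state is simple for finite $b$ by positivity, and for $b=\infty$ by Lemma~\ref{generic}(i). Continuity up to $b=\infty$ gives $\Delta>0$.

\begin{theorem}\label{ground}
If $\lambda N<\Delta$, then for every $b\ge b_0$ the ground state of $\hat H(b)$ has
\begin{equation}
F\le\frac{\lambda}{2(\Delta-\lambda N)} .
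\end{equation}
In particular, $F\le1/(2N)$ when $\lambda N\le\Delta/2$.
\end{theorem}

\begin{proof}
We use the standard argument of Ref.~\cite{Seiringer}. Let $\phi>0$ be the normalized minimizer of $\langle\phi,h_b\phi\rangle+\lambda NJ/2$, where $J=(\phi^2,W*\phi^2)$. It is the ground state of $h_b+\lambda NW*\phi^2$, whose gap is at least $\Delta-\lambda N$. Since $W$ is positive definite and $W(0)=1$,
\[
\hat W\ge N\sum_j(W*\phi^2)(\br_j)-\tfrac12N^2J-\tfrac12N .
\]
It follows that
\[
\langle\hat H\rangle\ge N\langle\phi,h_b\phi\rangle+\tfrac12\lambda N^2J+N(\Delta-\lambda N)(1-\langle\phi,\gamma\phi\rangle)-\tfrac12\lambda N .
\]
The trial state $\phi^{\otimes N}$ has energy at most the sum of the first two terms. This bounds $1-\langle\phi,\gamma\phi\rangle$, and hence $F$, as claimed.
\end{proof}

The dynamics behaves very differently. The repulsion turns the one-body populations $P_k$ into natural occupations.

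\begin{theorem}\label{weak}
Fix $N\ge2$, $b_0$ and $\beta$, and let $Z_{kl}(\tau)=\sum_jP_je^{-i\tau(U_{kj}-U_{lj})}$.

(a) If $\lambda\to0$ and $B,t\to\infty$ with $\lambda t\to\tau$, the eigenvalues of $\gamma(t)$ converge to those of the matrix
\begin{equation}\label{rho}
\varrho_{kl}(\tau)=\sqrt{P_kP_l}\;Z_{kl}(\tau)^{N-1}.
\end{equation}
The time $t$ may be the end of the ramp.

(b) If the long-time average is taken first, at fixed $\lambda>0$ and $B$, then
\begin{equation}\label{perm}
\limsup_{\lambda\to0,\;B\to\infty}\;\overline{\Big\|\gamma(t)-\sum_kP_k|u_k\rangle\langle u_k|\Big\|_{\rm HS}^2}\;\le\;C_N ,
\end{equation}
where HS denotes the Hilbert-Schmidt norm, $C_N\le P_{\max}$, and $C_N\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ and choose $K$ with $N\sum_{k>K}P_k<\epsilon^2$. Let $|\nu\rangle$ run over the finitely many Fock states of $N$ bosons in $u_1,\dots,u_K$. By Lemma~\ref{generic}(i) they are nondegenerate eigenstates at $b=\infty$, $\lambda=0$. For large $b$ and small $\lambda$ they continue into real eigenvectors $\Phi_\nu=|\nu\rangle+O(1/b+\lambda)$, to which Eq.~(\ref{amp}) applies uniformly in $\lambda$. Integrating the Hellmann-Feynman formula in $\lambda$ gives the eigenvalues
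\begin{equation}\label{Enu}
\cE_\nu=\sum_k\nu_ke_k(b)+\lambda U_\nu+O(\lambda/b+\lambda^2),
\end{equation}
where $U_\nu$ is the sum of $U_{kl}$ over all pairs of bosons.

Choose a time $t_1$, independent of $\lambda$ and $B$, so late that $1/b(t_1)$ and the differences $|\psi_k(t_1)|-\sqrt{P_k}$, $k\le K$, contribute less than $\epsilon$ below. As $\lambda\to0$, the initial state tends to $\psi(0)^{\otimes N}$, and Duhamel's formula gives $\Psi(t_1)\to\psi(t_1)^{\otimes N}$. By Eq.~(\ref{amp}), for small $\lambda$ and large $B$,
\begin{equation}\label{approx}
\Psi(t)=\sum_\nu\sqrt{M_\nu}\,\exp\Big(i\sum_k\nu_k\alpha_k-i\int_{t_1}^t\cE_\nu\,dt'\Big)|\nu\rangle+O(\epsilon)
\end{equation}
in norm, {\it uniformly} for $t\ge t_1$. Here $\alpha_k=\arg\psi_k(t_1)$ and $M_\nu=N!\prod_kP_k^{\nu_k}/\nu_k!$. All other components are $O(\epsilon)$, because $\sum_\nu M_\nu\ge1-\epsilon^2$ and the norm is conserved. The resulting error in $\gamma$ is $O(\epsilon)$ in trace norm.

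For (a), the phases linear in $\nu$ amount to a one-body unitary and do not affect the occupations. The remaining phase tends to $\tau U_\nu$ by Eq.~(\ref{Enu}), since the average of $1/b$ over $[t_1,t]$ tends to zero. Up to $O(\epsilon)$, the limit state has the amplitudes $\prod_i\sqrt{P_{k_i}}\exp(-i\tau\sum_{i<j}U_{k_ik_j})$. Tracing out $N-1$ bosons gives Eq.~(\ref{rho}).

For (b), consider the sum in Eq.~(\ref{approx}). Its diagonal elements $\gamma_{kk}$ equal $P_k$ up to $O(\epsilon)$ in total. For $k\ne l$, $|\gamma_{kl}|^2$ is a double sum over Fock states $\mu,\mu'$ of $N-1$ bosons, with terms of modulus $P_kP_lM_\mu M_{\mu'}$. Here $M_\mu$ is the multinomial weight for $N-1$ bosons. The one-body energies cancel from the frequency of each term, which converges as $t\to\infty$ to
\[
\lambda\Big[\sum_j(\mu_j-\mu_j')(U_{kj}-U_{lj})+O(1/B+\lambda)\Big].
\]
For small $\lambda$ and $1/B$, a term therefore averages to zero unless the sum over $j$ vanishes. The moduli of the surviving terms add up to at most $P_kP_l\langle|Z_{kl}|^{2(N-1)}\rangle_\tau$, where $\langle\cdot\rangle_\tau$ is the mean over $\tau\ge0$. Letting $\epsilon\to0$ proves Eq.~(\ref{perm}) with
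\[
C_N=\sum_{k\ne l}P_kP_l\,\langle|Z_{kl}|^{2(N-1)}\rangle_\tau .
\]
By Lemma~\ref{generic}(ii) the frequencies in $Z_{kl}$ are distinct, so $\langle|Z_{kl}|^2\rangle_\tau=\sum_jP_j^2\le P_{\max}$. As $|Z_{kl}|\le1$, we get $C_N\le P_{\max}$. Keeping only the cross term of $j=k$ and $j=l$ in $1-|Z_{kl}|^2$ gives
\begin{equation}\label{Z}
|Z_{kl}|^2\le1-4P_kP_l\sin^2(\tau\chi_{kl}/2),\qquad \chi_{kl}=U_{kk}+U_{ll}-2U_{kl}.
\end{equation}
Lemma~\ref{generic}(ii) ensures $\chi_{kl}\ne0$. Hence $C_N\to0$ by dominated convergence.
\end{proof}

Our main conclusion follows. By Eq.~(\ref{perm}), as $\lambda\to0$ and $B\to\infty$,
\begin{equation}\label{main}
\overline F\ge1-P_{\max}-\sqrt{C_N}-o(1)\ge1-2\sqrt{P_{\max}}-o(1).
\end{equation}
Combining this with Eq.~(\ref{pmax}) and Theorem~\ref{ground}, we obtain the following statement.

{\it For every $\epsilon>0$ there are $b_0$ and $\beta$ such that, for each $N\ge2$, all sufficiently small $\lambda>0$ and all sufficiently large $B$, the ground state has $F<\epsilon$ at every barrier strength, whereas the split gas has $\overline F>1-\epsilon$.}

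The number of fragments is then of order $1/\epsilon$ or larger. No waiting after the ramp is necessary. Indeed, $C_N$ is also the $\tau$-mean of the squared off-diagonal norm of $\varrho$. So there is a $\tau>0$ with $\|\varrho(\tau)\|\le3\sqrt{P_{\max}}$, and we may take $B=b_0+\beta\tau/\lambda$.

The value $50\%$ is exceeded already for $b_0=0$. Let $j_1,j_2$ be the first two zeros of $J_0$, and take $V=0$ and $R=xr_c$ with $x=j_1/j_2$. The lowest disk and annulus modes are then the two pieces of $J_0(j_2r/r_c)$. Their overlaps in Theorem~\ref{one}(b) are
\[
P_{\rm disk}=\frac{4x^2J_0(j_1x)^2}{j_1^2J_1(j_1)^2(1-x^2)^2}\approx0.411,\qquad
P_{\rm ann}=\frac{x^2J_1(j_1)^2\,P_{\rm disk}}{J_1(j_2)^2-x^2J_1(j_1)^2}\approx0.325,
\]
by tabulated values of the Bessel functions. The remaining $0.264$ is spread over the higher modes. These overlaps are continuous in $V$ and $R$. For nearby generic traps, fast splitting and large $N$, Eq.~(\ref{main}) thus gives $\overline F\approx59\%$ at weak repulsion.

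Equations (\ref{P}) and (\ref{rho}) constitute the time-dependent phase diagram. At the end of the ramp, $F=1-\|\varrho(\tau)\|$ with $\tau=\lambda(B-b_0)/\beta$. It obeys
\begin{equation}\label{edges}
F\le1-P_1,\qquad F\le2(N-1)\tau^2 .
\end{equation}
The first bound holds because $\varrho_{11}=P_1$. For the second, test $\varrho$ on the vector $\sqrt{P_k}\exp[-i\tau(N-1)\sum_jP_jU_{kj}]$. The result is an average of $\cos\tau S$, where $S$ is a sum of $N-1$ independent centered variables of variance at most $4$. It is therefore at least $1-2(N-1)\tau^2$.

Slow ramps leave the gas condensed because $P_1\to1$, by Theorem~\ref{one}(a). Fast ramps do so because $\tau\to0$. In between, Eq.~(\ref{Z}) shows that $F\to1-P_{\max}$ as $N\to\infty$, for all $\tau$ outside a countable set. This accounts for the shape of the rate dependence found in Ref.~\cite{Klaiman}. The two edges differ in nature: by Eq.~(\ref{perm}), a fast ramp only postpones the fragmentation.

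The thin barrier is needed for the closed form (\ref{P}), but not for Eq.~(\ref{rho}). Suppose a continuous radial barrier, such as that of Ref.~\cite{Klaiman}, is raised to a finite height and then held. Let $u_k$ be the radial modes of the final potential and $P_k$ the one-body populations when the ramp stops. Then Theorem~\ref{weak} holds with the limit $B\to\infty$ omitted. In its proof $t_1$ is the end of the ramp and the $\Phi_\nu$ are time independent, and Lemma~\ref{generic}(i,ii) is applied to a single region.

Up to here the dynamical results required weak repulsion. We now drop this assumption and prove that the coherence between disk and annulus is still lost.

\begin{theorem}\label{strong}
Let $N\ge2$, let $\lambda>0$ be outside the countable set of Lemma~\ref{generic}(iii), and let $B=\infty$. For every $b_0$ and $\beta$, the probability of finding $n$ bosons in the disk converges to a limit $\pi_n$. With $p=\sum_nn\pi_n/N$,
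\begin{equation}\label{two}
\overline F\ge\min(p,1-p)-\frac1N\Big[\sum_n(n+1)(N-n)\pi_n\pi_{n+1}\Big]^{1/2}\ge\min(p,1-p)-\frac{N+1}{4N}.
\end{equation}
For finite $B$ the same bounds hold up to an error that vanishes as $B\to\infty$. As $\beta\to\infty$, the $\pi_n$ tend to the corresponding probabilities in the initial state.
\end{theorem}

\begin{proof}
Each eigenspace of $\hat H(\infty)$ has a definite $n$, so Lemma~\ref{freeze} gives the limits $\pi_n$. Let $\theta$ be the indicator of the disk and $\gamma_{\rm off}=\theta\gamma(1-\theta)$. At late times $\|\gamma\|\le\max(p,1-p)+\|\gamma_{\rm off}\|_{\rm HS}+o(1)$.

First let $\Xi=\sum_n\Xi_n$ be a finite combination of hard-wall eigenstates evolving under $\hat H(\infty)$, where $\Xi_n$ has $n$ bosons in the disk. Then $\gamma_{\rm off}=\sum_nT_n$, where $T_n$ is the partial trace of $\theta_1|\Xi_{n+1}\rangle\langle\Xi_n|(1-\theta_1)$ over bosons $2,\dots,N$. By Bose symmetry,
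\[
\|T_n\|_{\rm HS}^2\le\|\theta_1\Xi_{n+1}\|^2\|(1-\theta_1)\Xi_n\|^2=\frac{(n+1)(N-n)}{N^2}\|\Xi_{n+1}\|^2\|\Xi_n\|^2 .
\]
The frequencies of $T_n$ lie in $\Sigma_{n+1}-\Sigma_n$, so different $T_n$ are orthogonal in the time average. The average of $\|\gamma_{\rm off}\|_{\rm HS}^2$ is thus at most the sum of these bounds.

For the ramp, choose finitely many eigenspaces that carry limit weight at least $1-\epsilon^2$. On the unit ball of their span, averages over windows of length $T_0$ converge uniformly to the infinite-time average. Fix $T_0$ so that the difference is below $\epsilon$. By Eq.~(\ref{proj}),
\[
i\partial_t(\Pi_\cE\Psi)=\cE\,\Pi_\cE\Psi+O(1/b).
\]
In every late window, $\Psi$ is therefore within $\epsilon+O((1+T_0)/b)$ of a hard-wall solution $\Xi$ with $\|\Xi_n\|^2\le\pi_n+O(1/b)$. Averaging over the windows and letting $\epsilon\to0$ gives the first inequality, and also the statement for finite $B$. The second inequality uses $(n+1)(N-n)\le(N+1)^2/4$ and $\sum_n\pi_n\pi_{n+1}\le\pi_{\rm even}\pi_{\rm odd}\le1/4$.

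Finally, choose finitely many eigenspaces that contain $\Psi(0)$ up to $\epsilon$, and then a large $b_1$. The barrier reaches $b_1$ after the time $(b_1-b_0)/\beta$. During this time the energy is bounded uniformly in $\beta$, so $\partial_t\langle\Psi(0),\Psi(t)\rangle$ is bounded, and the state is unchanged in the limit $\beta\to\infty$. Afterwards each weight changes by at most $C_\cE/b_1$.
\end{proof}

For $N=100$ and a ring enclosing half of the initial cloud, fast splitting thus gives $\overline F>24\%$, at any repulsion outside a countable set.

For large $N$ the subtracted term disappears. Fix $\lambda N\le\Delta/2$, with $\lambda$ nonexceptional. The proof of Theorem~\ref{ground} shows that $\Psi=\Psi(0)$ condenses into a positive orbital $\phi$, whose disk fraction $p$ lies in $(0,1)$. Let $\hat n$ count the bosons in the disk, and put $\hat Y=N^{-1}\sum_j|\phi\rangle\langle\phi|_j$. The state $\Psi_\vartheta=e^{i\vartheta\hat n}\Psi$ condenses into $e^{i\vartheta\theta}\phi$. Its one- and two-body density matrices therefore give
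\[
\big\|[\hat Y-1+4p(1-p)\sin^2(\vartheta/2)]\Psi_\vartheta\big\|\to0 .
\]
Comparison with $\vartheta=0$ yields $\langle\Psi,\Psi_\vartheta\rangle\to0$ for $0<\vartheta<2\pi$. By Fourier inversion, the largest initial probability of a value of $n$ tends to zero. Letting $\beta\to\infty$ and then $N\to\infty$ in Eq.~(\ref{two}), we find $\overline F\ge\min(p,1-p)-o(1)$. This holds at fixed mean-field strength, while the ground state has $F\le1/(2N)$ at every barrier strength.

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{generic}]
We use analytic perturbation theory in the manner of Ref.~\cite{Albert}. Label the hard-wall modes by their angular momentum $m$ and an index $\alpha$ for the region and the radial quantum number. Each radial problem has simple spectrum. Hence the energies $E_{m\alpha}$ and the radial functions are real analytic on the whole space $C[0,r_c]$. We impose countably many conditions, each stating that an analytic function of $V$ is nonzero. By Baire's theorem it suffices to exhibit one $V$ for each condition.

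Take $V=\xi^2v$ with $\xi\to\infty$. Here $v\ge0$ is smooth, with finitely many zeros $\rho$ inside the regions, near which $v\simeq\omega^2(r-\rho)^2/2$. We use the harmonic approximation \cite{Simon}. For fixed $m$ and region, the low eigenvalues divided by $\xi$ tend to the levels $\omega(j+\frac12)$ of these wells. When those levels are distinct, the normalized radial functions approach the oscillator eigenfunctions in $L^2$, independently of $m$.

First place $K$ wells in each region, with distinct frequencies in $(1,2)$. The lowest $K$ radial functions are then the ground states of the wells. So $E_{m\alpha}/\xi\to\omega_\alpha/2$, and mode $\alpha$ concentrates at a radius $\rho_\alpha$. The $\omega_\alpha$ and $\rho_\alpha$ range over open sets.

The energy difference of two Fock states is $\sum z_{m\alpha}E_{m\alpha}$, with integers $z_{m\alpha}$ not all zero. If some $\sum_mz_{m\alpha}\ne0$, the difference is nonzero for suitable $\omega_\alpha$ and large $\xi$. This covers, in particular, states with different numbers of bosons in the disk. If all these sums vanish and the subtracted state is radial, then $z_{m\alpha}\ge0$ for $m\ne0$. The difference is then $\sum_{m\ne0}z_{m\alpha}(E_{m\alpha}-E_{0\alpha})$, which is positive because of the centrifugal term. This proves (i).

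In the same limit the exchange terms vanish, and $U_{kj}$ tends to the average of $W$ between rings of radii $\rho_k$ and $\rho_j$. The limit of $U_{kj}-U_{lj}-U_{kj'}+U_{lj'}$ is an analytic function of the radii on the whole real space. Set $\rho_k=0$. Set also one of $\rho_j,\rho_{j'}$ to zero, namely the one with index $k$ if there is one, and otherwise one whose index is not $l$. When all other radii tend to infinity, the function tends to $\pm1$. It is thus nonzero for some admissible radii, which proves (ii).

For (iii), take $n\ne n'$ and four finite sets of Fock states with $n+1$, $n$, $n'+1$ and $n'$ bosons in the disk. We require
\begin{equation}\label{slope}
\mu_1-\mu_2-\mu_3+\mu_4\ne0
\end{equation}
for all eigenvalues $\mu_i$ of $\hat W$ compressed to the span of the $i$th set. The product of these numbers is the determinant of a Kronecker sum, so it is analytic in $V$. Now place one well in the disk, at $\rho$, and one in the annulus, at $\rho'$. As $\xi\to\infty$, the compressed matrices tend to those of bosons on two rings, with the radial quantum number as an inert label. These matrices are analytic in $(\rho,\rho')\in\mathbb R^2$. For $\rho=0$ and $\rho'\to\infty$, the matrix with $n$ bosons in the disk tends to $n(n-1)/2$ times the identity. The left side of Eq.~(\ref{slope}) then tends to $n-n'\ne0$. So the determinant is nonzero for some admissible radii and large $\xi$.

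Fix $V$ satisfying all these conditions. In each sector, the eigenvalues of $\hat H(\infty)$ form countably many real analytic functions of $\lambda\in\mathbb R$ (Ref.~\cite{Kato}, Theorem VII.3.9). Their slopes at $\lambda=0$ are eigenvalues of $\hat W$ compressed to the unperturbed eigenspaces. Two branches with different $n$ differ at $\lambda=0$. Two gaps with different $n$ have different slopes there, by Eq.~(\ref{slope}). Each coincidence thus occurs only for a discrete set of $\lambda$. The union of these sets over all branches and all $N$ is countable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{freeze}]
Let $\ell$ now denote restriction to the ring, with values in $L^2$ of the ring. Put $u=(h_b+\Lambda)^{-1}g$. Let $v\in H^1_0$ agree with $u$ on the ring and solve $(-\frac12\nabla^2+V+\Lambda)v=0$ off it. Then $u-v$ is orthogonal to $v$ in the positive form of $h_0+\Lambda$, which gives
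\[
b\|\ell u\|^2\le\langle v,(h_b+\Lambda)u\rangle=\langle v,g\rangle .
\]
Apply the maximum principle in each angular momentum channel. The radial function of $v$, divided by its value at $R$, is bounded in modulus by $I_0(\zeta r)/I_0(\zeta R)$ inside and by $K_0(\zeta r)/K_0(\zeta R)$ outside. Here $I_0$ and $K_0$ are modified Bessel functions and $\zeta=\sqrt{2\Lambda}$. Hence $\|v\|^2\le C\Lambda^{-1/2}\|\ell u\|^2$, and
\[
\|\ell(h_b+\Lambda)^{-1}\|\le C\Lambda^{-1/4}/b .
\]
The one-body operators $h_b(\br_j)$ are nonnegative and commute, and $\lambda\|\hat W\|\le\Lambda$. So $\|[h_b(\br_j)+\Lambda]G_b\|\le2$. Since $\partial_bG_b=-\sum_j(\ell_jG_b)^\dagger\ell_jG_b$, Eq.~(\ref{res}) follows. It implies norm convergence, and monotone convergence of forms identifies the limit as $G_\infty$.

Along the ramp, $d\langle\hat H\rangle/db=\sum_j\|\ell_j\Psi\|^2$. For $b_0\le b\le1$ this is at most $C(\langle\hat H\rangle+C)$, by the trace inequality. For $b\ge1$ it is at most $\langle\hat H\rangle/b$. Gronwall's inequality gives the energy bound.

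The weights converge by Eq.~(\ref{proj}). To see that none is lost, take $b_1$ large and $\Lambda=b_1^{4/3}$. At $b=b_1$ we have $\langle1-\Lambda G_b\rangle\le\langle\hat H\rangle/\Lambda\le Cb_1^{-1/3}$. Since $G_b$ commutes with $\hat H(b)$, Eq.~(\ref{res}) bounds all later change of this expectation by $C\Lambda^{1/2}/b_1=Cb_1^{-1/3}$. On energies above $\Lambda$ one has $1-\Lambda G_b\ge1/2$. The weight above $\Lambda$ therefore stays below $Cb_1^{-1/3}$ forever. Only finitely many eigenvalues of $\hat H(\infty)$ lie below $\Lambda+1$, and $b_1$ is arbitrary. So the limit weights sum to one.
\end{proof}

In conclusion, we have proved from the many-body Schr\"odinger equation that a ring barrier can fragment a 2D BEC whose ground state stays condensed. At weak repulsion the natural occupations are known in closed form at every splitting rate, and one linear ramp can produce arbitrarily many fragments. At any repulsion outside a countable set, the loss of coherence between disk and annulus obeys an explicit bound.

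The results have definite limits. They concern generic traps and do not certify the particular parameter values of Ref.~\cite{Klaiman}. In Theorem~\ref{weak}, the required smallness of $\lambda$ depends on $N$ and is not estimated. Theorem~\ref{strong} gives no time scale, and the rate needed to retain the initial disk population may depend on $N$.

Looking ahead, the main open question is whether fragmentation close to $100\%$ survives at fixed $\lambda N$ as $N\to\infty$. It would also be interesting to split vortex states, for which the thin ring is again a rank-one perturbation of the one-body problem.

\end{document}
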